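\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\bU}{\mathbf U}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\rb}{\overline\rho}
\newcommand{\OO}{\mathscr O}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
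\numberwithin{equation}{section}

\begin{document}

\title{Inflow/outflow driven compressible flow over a clamped plate:\\ steady weak solutions for every stiffness under a sharp flux condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the steady flow of a viscous compressible fluid with hard-sphere pressure through a box whose floor contains a clamped linear plate. Muha, Ne\v casov\'a, Pokorn\'y, Trifunovi\'c and Webster constructed weak solutions when the plate is sufficiently stiff and the outgoing volume flux is at least the incoming one. We remove both restrictions. For a simply connected plate of any stiffness, a weak solution exists if and only if the incoming mass flux is strictly smaller than the maximal density times the outgoing volume flux. The plate may touch the lid of the box, where it obeys a unilateral contact condition. For stiff plates, with or without holes, the same inequality characterizes the existence of a solution without contact. We also show that contact has to be admitted: for certain soft plates and arbitrarily slow flows, every weak solution touches the lid.

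\vskip.15cm
\noindent{\em Keywords}: fluid-structure interaction, compressible Navier-Stokes, hard-sphere pressure, inflow/outflow, contact, biharmonic Green function

\vskip.15cm
\noindent{\em 2020 MSC}: 74F10, 76N10, 35Q35, 74K20, 74M15
\end{abstract}

\section{The Model}

We work in the configuration of \cite{MNPTW}. Points are written as $(X,z)$ with $X=(x,y)$. We put $\omega:=(0,1)^2$, so that the reference domain is $\OO_0:=\omega\times(0,1)$, and we call its face $z=1$ the \emph{lid}. The inlet $\Sigma_{in}$ and the outlet $\Sigma_{out}$ are nonempty open sets, compactly contained in the open faces $y=0$ and $y=1$ respectively. The plate is a smooth domain $\Gamma\Subset\omega$. Its vertical displacement $w\le 1$ is extended by zero outside $\Gamma$, and the fluid occupies
$$\OO(w):=\{(X,z):X\in\omega,\ w(X)<z<1\}.$$
We write $\Gamma^w$ for the graph of $w$ over $\Gamma$ and $h:=1-w$ for the gap between plate and lid.

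In terms of the density $\rho$ and the velocity $\bu=(\bu',u_3)$, set
$$\TT:=\mathbb S(\nabla\bu)-p(\rho)\mathbb I-\rho\bu\otimes\bu,\qquad \mathbb S(\nabla\bu):=\mu(\nabla\bu+\nabla\bu^T)+\lambda\divg\bu\,\mathbb I,\qquad\mu,\lambda>0.$$
The fluid obeys
\begin{equation}\label{fluid}
\divg(\rho\bu)=0,\quad\divg\TT=0\ \text{ in }\OO(w),\qquad \bu=\bu_B\ \text{ on }\partial\OO(w),\qquad\rho=\rho_B\ \text{ on }\Sigma_{in},
\end{equation}
where $\bu_B=0$ outside $\Sigma_{in}\cup\Sigma_{out}$. The plate obeys
\begin{equation}\label{plate}
\kappa\Delta^2w=\bb e_z\cdot\TT_{|\Gamma^w}(-\nabla w,1)-\sigma\ \text{ in }\Gamma,\qquad w=|\nabla w|=0\ \text{ on }\partial\Gamma.
\end{equation}
Here $\kappa>0$ is the stiffness, and $\sigma\ge0$ is the reaction of the lid, supported in the contact set $\{w=1\}$. For $w<1$ this is the problem studied in \cite{MNPTW}.

\begin{assumption}\label{ass}
The pressure and the data have the following properties.
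\begin{itemize}
\item $p\in C[0,\rb)\cap C^1(0,\rb)$ is nondecreasing, $p(0)=0$, and $p(\rho)\to\infty$ as $\rho\to\rb$, where $0<\rb<\infty$.
\item $\bu_B$ is Lipschitz on $\partial\OO_0$, with $\bu_B\cdot\bn<0$ on $\Sigma_{in}$ and $\bu_B\cdot\bn>0$ on $\Sigma_{out}$, where $\bn$ is the outer normal.
\item $\rho_B$ is measurable, $0\le\rho_B<\rb$, and $\int_{\Sigma_{in}}|\bu_B\cdot\bn|\int_0^{\rho_B}p(r)\,dr<\infty$.
\end{itemize}
\end{assumption}

The last condition says that energy enters at a finite rate. It is automatic if $\sup\rho_B<\rb$, and no solution exists without it (Remark \ref{rem:energy}). The volume fluxes and the incoming mass flux are
$$V_{in}:=\int_{\Sigma_{in}}|\bu_B\cdot\bn|,\qquad V_{out}:=\int_{\Sigma_{out}}\bu_B\cdot\bn,\qquad M_{in}:=\int_{\Sigma_{in}}\rho_B|\bu_B\cdot\bn|.$$

\section{Weak solution and main results}

To formulate \eqref{plate} across the contact set, we need an expression for the fluid load that makes sense when the gap closes. As in \cite{Tri}, we obtain it from a test function which is linear in $z$ across narrow gaps. Where $h>0$, put
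$$\hat h:=\min\{h,\tfrac12\},\qquad\theta_w(X,z):=\min\Big\{1,\frac{1-z}{\hat h(X)}\Big\},\qquad\Pi(X):=\frac1{\hat h(X)}\int_{1-\hat h(X)}^1p(\rho)\,dz,$$
and put $\Pi:=0$ where $h=0$. Extend $\bu$ by zero. For $\psi\in C_c^\infty(\Gamma)$ and $\phi:=\psi\theta_w$, define
\begin{equation}\label{deff}
\langle f,\psi\rangle:=\int_{\OO(w)}\Big[\rho u_3\bu\cdot\nabla\phi-\big(\mu\nabla_Xu_3+(\mu+\lambda)\partial_z\bu'\big)\cdot\nabla_X\phi\Big]-2(2\mu+\lambda)\int_\Gamma u_3(X,\tfrac12)\psi .
\end{equation}
By Lemma \ref{lem:load} below, these integrals converge absolutely even in the presence of contact. If $\psi$ vanishes near the contact set, the no-slip condition gives $\int\divg_X\bu'\,\partial_z\phi=\int\partial_z\bu'\cdot\nabla_X\phi$ and $\int\partial_zu_3\,\partial_z\phi=2\int_\Gamma u_3(X,\frac12)\psi$. Hence, for such $\psi$,
\begin{equation}\label{loadid}
-\int_{\OO(w)}\TT:\nabla(\psi\theta_w\bb e_z)=\langle f-\Pi,\psi\rangle ,
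\end{equation}
so $f-\Pi$ is the fluid load in \eqref{plate}.

\begin{definition}\label{def:weak}
A triple $(\rho,\bu,w)$ is a weak solution of \eqref{fluid}--\eqref{plate} if:
\begin{enumerate}
\item $w\in H_0^2(\Gamma)\cap C^1(\overline\Gamma)$, $w\le1$, $0\le\rho<\rb$ a.e., $p(\rho)/h\in L^1(\OO(w))$, and $p(\rho)\in L^2(\OO(w)\cap\{h>\varepsilon\})$ for all $\varepsilon>0$;
\item the zero extension of $\bu$ to the slab $\mathscr S:=\{0<y<1\}$ belongs to $H^1(\mathscr S)$ and has trace $\bu_B$;
\item $\int_{\OO(w)}\rho\bu\cdot\nabla\phi=\int_{\Sigma_{in}}\rho_B\bu_B\cdot\bn\,\phi$ for all $\phi\in C^\infty(\mathbb R^3)$ vanishing on $\Sigma_{out}$;
\item $\int_{\OO(w)}\TT:\nabla\bphi+\kappa\int_\Gamma\Delta w\Delta\psi=0$ for all Lipschitz $\bphi$ and all $\psi\in C_c^\infty(\Gamma)$ such that $\bphi=\psi\bb e_z$ on $\Gamma^w$, $\bphi=0$ on the rest of $\partial\OO(w)$, and both vanish for $X$ near $\{w=1\}$;
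\item $\kappa\Delta^2w=f-\Pi-\sigma$ in $\mathcal D'(\Gamma)$, where $\sigma$ is a finite nonnegative measure supported in $\{w=1\}$.
\end{enumerate}
The solution is \emph{contact-free} if $\max w<1$.
\end{definition}

\begin{remark}
Contact-free solutions are exactly the solutions of \cite[Definition 2.1]{MNPTW} with $w<1$. Indeed, item 5 then follows from item 4 and \eqref{loadid}. Moreover $\TT\in L^2$, so item 4 gives $|\int\Delta w\Delta\psi|\le C\|\psi\|_{H^{1/2}(\mathbb R^2)}$. The regularity $w\in H^{7/2}(\Gamma)$ required in \cite{MNPTW} follows by interpolation, since the clamped $\Delta^{-2}$ maps $H^{-1}$ to $H^3$ and $L^2$ to $H^4$.
\end{remark}

The main theorem of \cite{MNPTW} provides a weak solution if $V_{out}\ge V_{in}$ and $\kappa$ is large. We replace these hypotheses by the single inequality
\begin{equation}\label{flux}
M_{in}<\rb\,V_{out}.
\end{equation}

\begin{theorem}[\textbf{Main result}]\label{main}
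Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item[(i)] If \eqref{flux} holds and $\Gamma$ is simply connected, there is a weak solution for every $\kappa>0$.
\item[(ii)] If \eqref{flux} holds, then for any $\Gamma$ there is $\kappa_0$ such that a contact-free weak solution exists for every $\kappa\ge\kappa_0$.
\item[(iii)] If \eqref{flux} fails, there is no weak solution for any $\Gamma$ and any $\kappa>0$.
\end{enumerate}
\end{theorem}

One would like the solution in (i) to be contact-free. In general this is false. Let $w_1\in H_0^2(\Gamma)$ solve $\Delta^2w_1=1$. Grunau and Sweers \cite{GS} found smooth simply connected plates for which $w_1$ changes sign.

\begin{theorem}[\textbf{Contact cannot be avoided}]\label{contact}
Suppose that Assumption \ref{ass} holds and that $p(\rho)/\rho^2$ is positive and nondecreasing, as it is for $p=\rho^2/(\rb-\rho)$. Let $V_{in}=V_{out}$ and $\rho_B\equiv r_*\in(0,\rb)$. Let $\Gamma$ be simply connected with $\min w_1<0$, and let $0<\kappa<p(r_*)\,|\min w_1|$. Then, for all sufficiently small $\varepsilon>0$, every weak solution with data $(\rho_B,\varepsilon\bu_B)$ satisfies $\max w=1$.
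\end{theorem}

We comment on the statements and on the ideas behind them.
\begin{enumerate}
\item \textbf{The flux condition.} Since $M_{in}<\rb V_{in}$, the hypothesis $V_{out}\ge V_{in}$ implies \eqref{flux}. Condition \eqref{flux} also admits arbitrarily large compression ratios $V_{in}/V_{out}$, provided the incoming gas is dilute enough. It only asks that the outlet be able to carry the incoming mass at a density below $\rb$.

\item \textbf{Pressure at the outlet.} If $V_{in}>V_{out}$, the pressure does work on the fluid, and the energy balance does not close by itself. By \eqref{flux}, however, the gas must leave at a density bounded away from $\rb$ through a definite part of the outlet. A local energy estimate in a carefully chosen small cube then shows that the pressure there is $o(\|\nabla\bu\|_{L^2}^2)$. This is enough (Proposition \ref{prop:power}).

\item \textbf{Soft plates.} The velocity part $f$ of the load grows only like $\|w\|_{H^2}^{1/2}$. The remaining danger is a pocket of high pressure, sealed off by a ridge of the plate. We exclude it by means of the near-positivity of the biharmonic Green function: a large downward load opens a passage to the rigid floor, where the pressure is under control (Proposition \ref{prop:plate}).

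\item \textbf{Narrow gaps.} For Theorem \ref{contact} one must show that a very thin film of fluid cannot hold the plate off the lid. This follows from an approximate maximum principle for the pressure which is uniform in the width of the gap.
\end{enumerate}

\begin{remark}[Scope]
Simple connectedness is used only to know that the rigid floor $\omega\setminus\overline\Gamma$ is connected. We do not know whether (i) holds for soft plates with holes. If the plate is omitted, the proof shows that \eqref{flux} is necessary and sufficient for solvability in the rigid box.
\end{remark}

\section{Literature review}

The theory of steady compressible flow with large data goes back to Lions \cite{Lions}. For large inflow/outflow data in a rigid domain, the basic result is due to Feireisl and Novotn\'y \cite{FN}. They use the hard-sphere law and an extension of $\bu_B$ with nonnegative divergence, which exists only if $V_{out}\ge V_{in}$. Similar sign conditions occur in the evolutionary theory \cite{CNY,AF}, and for a related time-dependent congestion model the case of negative net flux is recorded as open in \cite{PWZ}. We know of no earlier steady large-data result in three dimensions that covers general data with $V_{out}<V_{in}$.

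Steady interaction of an incompressible fluid with an elastic structure was treated for small data by Grandmont \cite{Gra}. The work closest to ours is \cite{MNPTW}. From it we take the model, and also the strategy of solving a corrected problem and then showing that the correction is inactive. Evolutionary weak solutions allowing contact were constructed in \cite{CGH} for a beam and an incompressible fluid, and by Trifunovi\'c \cite{Tri} for a periodic plate and a compressible fluid. Item 5 of Definition \ref{def:weak} is a steady, localized version of the contact inequality of \cite{Tri}, where the integrability of $p(\rho)/h$ was also observed.

Several tools below are classical: Hopf's cut-off, renormalization and traces for the continuity equation \cite{DL,Boyer}, the effective viscous flux \cite{Lions}, the square-root inequality of Lions and Villani \cite{LV}, De Giorgi's iteration and Widman's hole-filling. Our regularized continuity equation is a variant of the one in \cite{FN}. The Green function bounds are those of Grunau, Robert and Sweers \cite{GRS}; see also the earlier planar work \cite{DMS}.

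\section{A priori estimates}

We write $(q)_Z$ for the mean of $q$ over $Z$. Unless stated otherwise, constants depend only on $\Gamma$, $\mu$, $\lambda$, $p$ and the boundary data.

\subsection{Preliminaries: velocity extension, traces, fluid load}

Fix a dyadic number $\ell_0<\dist(\Gamma,\partial\omega)$. The collar
$$\CC:=\{X\in\omega:\dist(X,\partial\omega)<\ell_0\}\times(0,1)$$
is a Lipschitz domain contained in every $\OO(w)$. All our velocities vanish for $x\notin(0,1)$, so $\|\bu\|_{L^q(\mathscr S)}\le C\|\nabla\bu\|_{L^2(\mathscr S)}$ for $2\le q\le6$, independently of $w$. On a bounded Lipschitz domain $Z$ we have the Ne\v cas inequality
\begin{equation}\label{necas}
\|q-(q)_Z\|_{L^2(Z)}\le C_Z\|\mathbb G\|_{L^2(Z)}\qquad\text{whenever }\nabla q=\divg\mathbb G\text{ in }Z.
\end{equation}
If $Z$ is star-shaped with respect to a ball, then $C_Z$ depends only on the ratio of the diameters of $Z$ and the ball \cite[Section III.3]{Galdi}.

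\begin{lemma}\label{lem:hopf}
Let $\bb g$ be Lipschitz on $\partial\OO_0$, compactly supported in the open faces $y=0$ and $y=1$, with $\int\bb g\cdot\bn=0$. For every $\varepsilon>0$ there is a solenoidal $\bb W\in H^1(\OO_0)$ with trace $\bb g$, vanishing outside $\CC$, such that
$$\int_\CC|\bv|^2|\nabla\bb W|\le\varepsilon\|\nabla\bv\|^2_{L^2(\CC)}\qquad\text{for all }\bv\in H^1(\CC)\text{ vanishing on }\partial\omega\times(0,1).$$
\end{lemma}

\begin{proof}
Choose an interval $I=(z_0,1-z_0)$, $z_0>0$, containing the heights of all points in the support of $\bb g$. Since the flux is zero, $\bb g$ has solenoidal $H^1$ extensions to $\omega\times I$ and to $((-1,2)^2\setminus\overline\omega)\times I$ which vanish on the remaining boundaries. Together they form a compactly supported solenoidal field $\bb G\in H^1(\mathbb R^3)$. The potential $\boldsymbol\Psi:=\curl(-\Delta)^{-1}\bb G\in H^2_{loc}$ satisfies $\curl\boldsymbol\Psi=\bb G$. It is a smooth gradient in $\{z<z_0\}$ and in $\{z>1-z_0\}$. After subtracting a gradient, we may assume that $\boldsymbol\Psi$ vanishes near $z=0$ and $z=1$.

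Let $\chi$ be smooth, $0\le\chi\le1$, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. For small $s>0$ set
$$\vartheta:=1-\prod_{t=x,\,1-x,\,y,\,1-y}\chi\big(s\log(t/s)\big),\qquad\bb W:=\curl(\vartheta\boldsymbol\Psi).$$
With $d_0:=\dist(X,\partial\omega)$, we have $\vartheta=1$ near $\partial\omega$, $\vartheta=0$ for $d_0>s$, and $|\nabla^j\vartheta|\le Csd_0^{-j}$ for $j=1,2$. Hence
$$\int|\bv|^2|\nabla\bb W|\le Cs\|\boldsymbol\Psi\|_\infty\|\bv/d_0\|_2^2+Cs\|\nabla\boldsymbol\Psi\|_3\|\bv/d_0\|_2\|\bv\|_6+C\|\nabla^2\boldsymbol\Psi\|_{L^2(d_0<s)}\|\bv\|_4^2 .$$
The Hardy and Sobolev inequalities give the claim for small $s$.
\end{proof}

For a function $\beta$ of the density, put $\beta^*(\rho):=\rho\beta'(\rho)-\beta(\rho)$. For $0<r<\rb$ let
$$H_r(\rho):=\rho\int_r^\rho\frac{p(s)-p(r)}{s^2}\,ds,\qquad H_r(0):=p(r),$$
so that $H_r^*=p-p(r)$. Since $p$ is monotone,
\begin{equation}\label{Hbounds}
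0\le H_r(\rho)\le\frac{|\rho-r|}r\,|p(\rho)-p(r)|,\qquad H_r(\rho)\ge\big(p(r)-p(r_0)\big)\Big(1-\frac\rho{r_0}\Big)^+\quad\text{for }0<r_0<r.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $0\le\rho\le\rb$ and $\bu$ satisfy items 2 and 3 of Definition \ref{def:weak}. There is a function $\rho_\Sigma$ with values in $[0,\rb]$, equal to $\rho_B$ on $\Sigma_{in}$, such that
\begin{equation}\label{renorm}
\int_{\mathscr S}\big(\beta(\rho)\bu\cdot\nabla\phi-\beta^*(\rho)\phi\divg\bu\big)=\int_{\Sigma_{in}\cup\Sigma_{out}}\beta(\rho_\Sigma)\,\bu_B\cdot\bn\,\phi
\end{equation}
for all $\beta\in C^1[0,\rb]$ and all Lipschitz $\phi$. In particular, $\int_{\Sigma_{out}}\rho_\Sigma\bu_B\cdot\bn=M_{in}$. If $\phi\ge0$ and $p(\rho)\in L^2(\operatorname{supp}\phi)$, then \eqref{renorm} also holds for $\beta=H_r$.
\end{lemma}

\begin{proof}
By a partition of unity and symmetry, we may assume that $\phi=0$ for $y\ge\frac34$. Mollify $\rho$ with a kernel that samples only larger values of $y$. By the commutator lemma \cite[Lemma II.1]{DL}, $\divg(\rho_\varepsilon\bu)\to0$ in $L^1(\{0<y<\frac34\})$. Thus the field $(\rho_\varepsilon-\rho_{\varepsilon'})^2\bu$ and its divergence tend to zero in $L^1$ as $\varepsilon,\varepsilon'\to0$. As $\bu_B\cdot\bn$ has one sign on $\{y=0\}$, the divergence theorem shows that the traces of $\rho_\varepsilon$ converge in $L^2(|\bu_B\cdot\bn|\,dS)$. Call the limit $\rho_\Sigma$. The chain rule for $\beta(\rho_\varepsilon)$ gives \eqref{renorm}, and the case $\beta(\rho)=\rho$ identifies $\rho_\Sigma$ on $\Sigma_{in}$.

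Shifting the argument of $\beta$ extends \eqref{renorm} to $\beta\in C[0,\rb]\cap C^1(0,\rb]$ with $\rho\beta'(\rho)\to0$ as $\rho\to0$. This covers $H_r$ with $p$ replaced by $\min\{p,j\}$. Let $j\to\infty$, using \eqref{Hbounds} and dominated convergence on the left, and monotone convergence on the right.
\end{proof}

\begin{remark}\label{rem:energy}
Taking $\beta=H_r$ and $\phi=(1-y/\ell_0)^+$, we see that every weak solution has $\int_{\Sigma_{in}}H_r(\rho_B)|\bu_B\cdot\bn|<\infty$. This is equivalent to the integral condition in Assumption \ref{ass}.
\end{remark}

We shall use a localized form of the inequality of \cite{LV}. If $g\in H^2_{loc}(\mathbb R^2)$ is nonnegative and constant outside a compact set, then
\begin{equation}\label{LV}
\int_{\{0<g<\varepsilon\}}\frac{|\nabla g|^4}{g^2}\le C\int_{\{0<g<\varepsilon\}}|\nabla^2g|^2\qquad\text{for all }\varepsilon>0 .
\end{equation}
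To prove it, integrate the divergence of $\big(\frac1{g+s}-\frac1{\varepsilon+s}\big)^+|\nabla g|^2\nabla g$, apply the Cauchy--Schwarz inequality, and let $s\downarrow0$.

\begin{lemma}\label{lem:load}
Let $w\in H_0^2(\Gamma)$, $w\le1$, $0\le\rho\le\rb$, and let $\bu$ satisfy item 2 of Definition \ref{def:weak}. With $E:=\|\nabla\bu\|_2$,
\begin{equation}\label{fest}
\|f\|_{H^{-1}(\Gamma)}\le C(E+E^2)\big(1+\|\Delta w\|_2^{1/2}\big).
\end{equation}
For $\varepsilon<\frac12$, the part of the volume integral in \eqref{deff} over $\{h<\varepsilon\}$ is bounded by
\begin{equation}\label{ftail}
C(E+E^2)\|\psi\|_{C^1}\big(\varepsilon^{1/2}+\|\nabla^2w\|^{1/2}_{L^2(h<\varepsilon)}\big).
\end{equation}
If $\nabla p(\rho)=\divg\mathbb G$ in $\OO(w)$, then every disc $B\subset\omega\cap\{w<\frac12\}$ satisfies
\begin{equation}\label{disc}
\|\Pi-(\Pi)_B\|_{L^2(B)}\le C\|\mathbb G\|_{L^2(\OO(w))}.
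\end{equation}
\end{lemma}

\begin{proof}
The gradient of $\theta_w$ vanishes outside the layer $1-\hat h<z<1$. In the layer, $\partial_z\theta_w=-1/\hat h$ and $|\nabla_X\theta_w|\le|\nabla\hat h|/\hat h$. By \eqref{LV},
$$\|\nabla_X\phi\|_{L^2(\OO(w))}\le\|h\|_\infty^{1/2}\|\nabla\psi\|_2+\|\psi\|_4\|\hat h^{-1/2}\nabla\hat h\|_4\le C\big(1+\|\Delta w\|_2^{1/2}\big)\|\psi\|_{H^1}.$$
In \eqref{deff}, $\nabla_X\phi$ is multiplied by functions of $L^2$ norm at most $C(E+E^2)$. Hardy's inequality at the lid gives
$$\int u_3^2|\partial_z\phi|\le\|\bu/(1-z)\|_2\|\bu\|_4\|\psi\|_4\le CE^2\|\psi\|_{H^1},$$
and the last term of \eqref{deff} is at most $CE\|\psi\|_2$. This proves \eqref{fest}. The same computation on $\{h<\varepsilon\}$, where $\int u_3^2/h\le C\varepsilon E^2$, proves \eqref{ftail}.

For \eqref{disc}, cut $B\times(\frac12,1)$ into cylinders whose height is comparable to the radius of $B$, and apply \eqref{necas} to each. This gives a step function $c(z)$ with $\|p(\rho)-c\|_{L^2(B\times(1/2,1))}\le C\|\mathbb G\|_2$. Now average in $z$.
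\end{proof}

\subsection{The power supplied through the boundary}\label{sec:power}

Assume \eqref{flux}, and fix $r_0\in(\rb/2,\rb)$ with $M_{in}<r_0\min\{V_{in},V_{out}\}$. For $t\in[0,1]$ define corrected boundary data by
$$\bu_B^t:=\bu_B\ \text{ on }\{y=0\},\qquad\bu_B^t:=\big(1-t+tV_{in}/V_{out}\big)\bu_B\ \text{ on }\{y=1\}.$$
Thus $\bu_B^0=\bu_B$, while $\bu_B^1$ has zero net flux. Let $\bU^0$ be a Lipschitz extension of $\bu_B$ vanishing outside $\CC$. Let $\bU^1$ be the extension of $\bu_B^1$ from Lemma \ref{lem:hopf} with $\varepsilon=\mu/(2\rb)$. Set $\bU^t:=(1-t)\bU^0+t\bU^1$.

\begin{proposition}\label{prop:power}
For every $\varepsilon>0$ there is $C_\varepsilon$, independent of $t$ and $\kappa$, such that every weak solution with data $(\rho_B,\bu_B^t)$ satisfies
$$\int_\CC\TT:\nabla\bU^t\le\varepsilon\|\nabla\bu\|_2^2+C_\varepsilon .$$
\end{proposition}

\begin{proof}
It suffices to bound the integral by $\varepsilon E^2+C_\varepsilon$ for every number $E\ge\|\nabla\bu\|_2$ above a threshold depending on $\varepsilon$. We abbreviate $p=p(\rho)$. Near the outlet we use the coordinates $\xi=(x,z)$ and $\tau=1-y$, and put
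$$a:=\bu_B^t\cdot\bn,\qquad\bv(\xi,\tau):=\bu(\xi,\tau)-\bu_B^t(\xi),\qquad e(\xi):=\int_0^{\ell_0}|\nabla\bv|^2\,d\tau .$$
Then $\bv=0$ at $\tau=0$, and $\int e\le CE^2$. For a dyadic square $Q\subset(0,1)^2$ of side $\ell\le\ell_0$, let $\hat Q:=Q\times\{0<\tau<\ell\}$ and $p_Q:=(p)_{\hat Q}$.

\medskip\noindent\textbf{Choice of a cube.}
By Lemma \ref{lem:trace}, the bounded function $a_0:=(1-\rho_\Sigma/r_0)^+a$ satisfies
$$\int a_0\ge\min\{V_{in},V_{out}\}-M_{in}/r_0=:c_0>0.$$
Fix $\zeta\in C_c^\infty((0,1)^2)$ with $0\le\zeta\le1$ and $\int(1-\zeta)\le c_0/(2\sup_{t,\xi}a)$, and let $\zeta_Q$ be its rescaling to $Q$. At every scale $\ell$ we have $\sum_Q\int\zeta_Qa_0\ge c_0/2$. Consequently, the squares with
\begin{equation}\label{good1}
\int_Q\zeta_Qa_0\ge c_0\ell^2/4
\end{equation}
cover an area of at least $c_0/(4\sup a)$.

By Hardy's inequality, the sum over dyadic scales satisfies
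$$\sum_{\ell\le\ell_0}\ell^{-2}\int_{\{\tau<\ell\}}|\bv|^2\le C\int_{\{\tau<\ell_0\}}\frac{|\bv|^2}{\tau^2}\le CE^2 .$$
So there is a dyadic $\ell\in[E^{-3/2},E^{-1}]$ with $\int_{\{\tau<\ell\}}|\bv|^2\le C\ell^2E^2/\log E$. We now apply Chebyshev's inequality and the weak $(1,1)$ bound for the dyadic maximal function of $e$. They provide a square $Q$ of side $\ell$ which satisfies \eqref{good1} and
\begin{equation}\label{good2}
\int_{\hat Q}|\bv|^2\le\frac{C\ell^4E^2}{\log E},\qquad\int_{Q'}e\le C|Q'|E^2\quad\text{for all dyadic }Q'\supset Q .
\end{equation}
If $Q'\supset Q$ has side $s\le\ell_0$, the scaled Sobolev inequality and \eqref{necas} give
\begin{equation}\label{good3}
\|\nabla\bu\|_{L^2(\hat Q')}\le CsE,\qquad\|\bu\|_{L^4(\hat Q')}^2\le C(s^{3/2}+s^{5/2}E^2),\qquad\|p-p_{Q'}\|_{L^2(\hat Q')}\le C(sE+s^{5/2}E^2).
\end{equation}

\medskip\noindent\textbf{The pressure in the cube.}
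We claim that
\begin{equation}\label{pQ}
p_Q\le CE^2/\sqrt{\log E}.
\end{equation}
We may assume $p_Q>p(r_0)$, and so $p_Q=p(r)$ for some $r>r_0$. Put $q:=p-p_Q$ and $\eta:=\zeta_Q(1-\tau/\ell)^+$. Since $r>\rb/2$, \eqref{Hbounds} gives $H_r(\rho)\le|q|$. From \eqref{renorm}, \eqref{Hbounds} and \eqref{good1},
$$\frac{c_0\ell^2}4\big(p_Q-p(r_0)\big)\le\int_Q\zeta_QH_r(\rho_\Sigma)a\le\int_{\hat Q}|q||\bu||\nabla\eta|-\int_{\hat Q}\eta q\divg\bu .$$
Test the momentum equation with $\eta\bv\in H_0^1(\hat Q)$; here $p$ may be replaced by $q$. We have $|\nabla(\eta\bv)-\eta\nabla\bu|\le C(1+|\bv|)/\ell$ and $\mathbb S(\nabla\bu):\nabla\bu\ge0$. The right-hand side above is therefore at most
$$\frac C\ell\int_{\hat Q}(|q|+|\nabla\bu|)(1+|\bv|)+C\int_{\hat Q}|\bu|^2|\nabla(\eta\bv)| .$$
Since $\ell\le E^{-1}$, the norms of $q$, $\nabla\bu$ and $\nabla(\eta\bv)$ in $L^2(\hat Q)$ are at most $C\ell E$. Using \eqref{good2} and \eqref{good3} and dividing by $\ell^2$, we get
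$$p_Q-p(r_0)\le C\big(\ell^{-1/2}E+E^2/\sqrt{\log E}+\ell^{3/2}E^3\big)\le C\big(E^{7/4}+E^2/\sqrt{\log E}\big).$$
This proves \eqref{pQ}.

\medskip\noindent\textbf{Passage to a fixed scale.}
Let $\ell_1\le\ell_0$ be a dyadic number, to be chosen in terms of $\varepsilon$ only, and let $Q_1\supset Q$ be the dyadic square of side $\ell_1$. By \eqref{good3}, the mean pressures of two consecutive squares between $Q$ and $Q_1$, of sides $s/2$ and $s$, differ by at most $C(s^{-1/2}E+sE^2)$. We sum over $s$, and use $p\ge0$ and \eqref{good3} again, to obtain
\begin{equation}\label{TQ1}
(|\TT|)_{\hat Q_1}\le CE^2\big(\ell_1+1/\sqrt{\log E}\big),
\end{equation}
with $C$ independent of $\ell_1$.

We let the whole net flux pass through this cube. Put $\bb Y:=c_t\ell_1^{-2}\zeta_{Q_1}(1-\tau/\ell_1)^+\bb e_y$, where the bounded constant $c_t$ is chosen so that $\bb g:=\bu_B^t-\bb Y_{|\partial\OO_0}$ has zero flux. Let $\bb W$ be the extension of $\bb g$ from Lemma \ref{lem:hopf}. There are finitely many possible $Q_1$, and $\bb g$ is affine in $t$, so we can arrange $\|\bb W\|_{H^1}\le C(\varepsilon,\ell_1)$. Apply Lemma \ref{lem:hopf} to the difference between $\bu$ and a Lipschitz extension of $\bu_B^t$. Since $\divg\bb W=0$, this gives
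$$\int_\CC\TT:\nabla\bb W\le C\varepsilon E^2+C(\varepsilon,\ell_1)E .$$
Since $|\nabla\bb Y|\le C\ell_1^{-3}$, the integral $\int\TT:\nabla\bb Y$ is bounded by a constant times \eqref{TQ1}. Finally, $\bU^t-\bb Y-\bb W\in H_0^1(\CC)$, so $\int\TT:\nabla\bU^t=\int\TT:\nabla(\bb Y+\bb W)$. We choose $\ell_1\le\varepsilon$, then take $E$ large, and rename $\varepsilon$.
\end{proof}

\subsection{A bound on the displacement for arbitrary stiffness}

Let $d$ solve $-\Delta d=1$ in $\Gamma$ with $d=0$ on $\partial\Gamma$. It is smooth on $\overline\Gamma$ and comparable to $\dist(\cdot,\partial\Gamma)$. Let $G$ be the Green function of the clamped plate. By \cite[Theorem 1]{GRS}, there is $c_1\ge0$ such that $G(X,Y)+c_1d(X)^2d(Y)^2$ is bounded above and below by positive multiples of
$$d(X)d(Y)\min\{1,d(X)d(Y)|X-Y|^{-2}\}.$$
For $K(X,Y):=G(X,Y)d(X)^{-2}d(Y)^{-2}$ this gives
\begin{equation}\label{green}
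\frac c{|X-Y|^2+d(X)^2}-C\le K(X,Y)\le\frac C{|X-Y|^2+d(X)^2}.
\end{equation}
The function $G$ is continuous in $\Gamma\times\Gamma$ and, off the diagonal, smooth up to the boundary. Hence $K$ extends to a continuous map $\overline\Gamma\times\overline\Gamma\to(-\infty,+\infty]$, which is infinite exactly when $X=Y\in\partial\Gamma$.

Green's formula for the biharmonic function $d$ reads $d(Y)=\int_{\partial\Gamma}|\nabla d|\,\Delta_XG(X,Y)\,ds(X)$. Equivalently,
\begin{equation}\label{greenid}
2\int_{\partial\Gamma}|\nabla d(X)|^3K(X,Y)\,ds(X)=\frac1{d(Y)} .
\end{equation}
For $Y\in\partial\Gamma$ both sides equal $+\infty$, by \eqref{green}.

\begin{proposition}\label{prop:plate}
Let $\kappa,C_0>0$. Suppose that $w\in H_0^2(\Gamma)$ satisfies $w\le1$ and $\kappa'\Delta^2w=f-m$, where $\kappa'\ge\kappa$ and $m$ is a nonnegative Radon measure on $\Gamma$. Suppose also that:
\begin{enumerate}
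\item[(a)] $\|f\|_{H^{-1}}\le C_0(1+\|\Delta w\|_2^{1/2})$;
\item[(b)] $m=\Pi\,dX$ on $\Gamma\cap\{w<\frac12\}$, for a function $\Pi$ with $\|\Pi\|_{L^2(\omega\setminus\Gamma)}\le C_0$ and $\|\Pi-(\Pi)_B\|_{L^2(B)}\le C_0$ on all discs $B\subset\omega\cap\{w<\frac12\}$.
\end{enumerate}
Then $\|\Delta w\|_2<R$ for some $R=R(\Gamma,\kappa,C_0)$. If $\kappa'=\kappa$, then also $m(\Gamma)+\|w\|_{H^{11/4}(\Gamma)}\le C(\Gamma,\kappa,C_0)$.
\end{proposition}

\begin{proof}
A fixed fraction of any small disc centred on $\partial\Gamma$ lies outside $\Gamma$. So (b) implies
\begin{equation}\label{bdisc}
\|\Pi\|_{L^2(B)}\le C\qquad\text{for small discs }B\subset\{w<\tfrac12\}\text{ centred on }\partial\Gamma .
\end{equation}
Suppose there is a sequence satisfying the hypotheses with $A_n:=\|\Delta w_n\|_2\to\infty$. Put $N_n:=\kappa_n'A_n$ and $Z_n:=\Delta^{-2}m_n/N_n\in H_0^2(\Gamma)$. By (a), $\|w_n+A_nZ_n\|_{H^3}\le CA_n^{1/2}$. Thus $\|\Delta Z_n\|_2\to1$, and the embedding $H^3\subset C^{1,1/2}$ gives $w_n\le-A_nZ_n+CA_n^{1/2}d^{3/2}$. Write $Z_n=d^2g_n$. Since $\sup_{s>0}(-cA_ns^2+CA_n^{1/2}s^{3/2})=O(1/A_n)$, for each $c>0$ we have
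\begin{equation}\label{open}
w_n<\tfrac12\quad\text{on }\{g_n\ge c\},\qquad\text{for all large }n .
\end{equation}

For $0\le\psi\in H_0^2(\Gamma)$ we have $\langle m_n,\psi\rangle=\int\psi\,dm_n$. To see this, cut off near $\partial\Gamma$ and use Hardy's inequality and monotone convergence. As $d^2\in H_0^2(\Gamma)$, the formula extends to all $\psi\in H_0^2(\Gamma)$ with $\psi\ge-Cd^2$. We apply it to $d^2$, to $G(X,\cdot)$ and to $Z_n$. It follows that the measures $\nu_n:=d^2m_n/N_n$ have bounded mass, and
$$g_n(X)=\int K(X,Y)\,d\nu_n(Y),\qquad\int g_n\,d\nu_n=\|\Delta Z_n\|_2^2\to1 .$$
Pass to a subsequence with $\nu_n\rightharpoonup\nu$ as measures on $\overline\Gamma$ and $Z_n\rightharpoonup Z$ in $H_0^2(\Gamma)$. Then $Z\ge0$, because $w_n\le1$. The function $g:=\int K(\cdot,Y)\,d\nu(Y)$ is lower semicontinuous on $\overline\Gamma$, and $Z=d^2g$ in $\Gamma$. Truncating $K$ from above shows that
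\begin{equation}\label{lsc}
\liminf g_n(X_n)\ge g(X)\qquad\text{whenever }X_n\to X\in\overline\Gamma .
\end{equation}

\medskip\noindent\textbf{The measure $\nu$ is not zero.}
Suppose $\nu_n(\Gamma)\to0$. Consider $X\in\Gamma$ with $g_n(X)>1$. By \eqref{green}, $d(X)^2\le C\nu_n(\Gamma)$. Let $B_X$ be the disc of radius $2\dist(X,\partial\Gamma)$ centred at a nearest boundary point. For $X'\in5B_X\cap\Gamma$, the two bounds in \eqref{green} give $g_n(X')\ge c\,g_n(X)-C\nu_n(\Gamma)\ge c/2$ for large $n$. Hence $w_n<\frac12$ on $5B_X$ by \eqref{open}, and \eqref{bdisc} bounds $m_n(5B_X\cap\Gamma)$ by a constant times the radius of $B_X$.

By Vitali's lemma, $\Gamma\cap\{g_n>1\}$ is covered by discs $5B_{X_i}$ with the $B_{X_i}$ disjoint. Small disjoint discs centred on $\partial\Gamma$ have a bounded sum of radii. Therefore $m_n(\{g_n>1\})\le C$, and
$$\int g_n\,d\nu_n\le\nu_n(\Gamma)+C\|Z_n\|_\infty/N_n\to0 .$$
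This is a contradiction, so $\nu\ne0$.

\medskip\noindent\textbf{A passage to the rigid floor.}
Integrating \eqref{greenid} against $\nu$, we find $X_0\in\partial\Gamma$ with $g(X_0)>0$. Let $\mathcal V$ be the component containing $X_0$ of the relatively open set $\{g>0\}\subset\overline\Gamma$. By \eqref{lsc} and \eqref{open}, each point of $\mathcal V$ is the centre of a disc on which $w_n<\frac12$ for large $n$. By (b), the set of points of $\mathcal V$ near which $\Pi_n$ is eventually bounded in $L^2$ is open and closed in $\mathcal V$. It contains $X_0$ by \eqref{bdisc}, so it is all of $\mathcal V$. Since $N_n\to\infty$, we conclude that $\Delta^2Z=0$ in the nonempty open set $\mathcal V_0:=\mathcal V\cap\Gamma$. Also, $Z>0$ in $\mathcal V_0$ and $Z=0$ on $\partial\mathcal V_0$.

Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi'=1$ on $[2,\infty)$. The restriction of $\varepsilon\chi(Z/\varepsilon)$ to $\mathcal V_0$ is an $H^2$ function with compact support in $\mathcal V_0$. Using it as a test function gives
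$$\int_{\mathcal V_0}\chi'(Z/\varepsilon)|\Delta Z|^2\le C\int_{\{\varepsilon<Z<2\varepsilon\}}\frac{|\nabla Z|^2}Z|\Delta Z| .$$
Since $Z\ge0$, \eqref{LV} shows that the right-hand side tends to zero with $\varepsilon$. So $Z$ is harmonic in $\mathcal V_0$, and the maximum principle gives $Z=0$ there. This contradiction proves the existence of $R$.

\medskip\noindent\textbf{Regularity.}
Let $\kappa'=\kappa$. The $H^2$ bound gives $w<\frac12$ in a fixed neighbourhood of $\partial\Gamma$, where \eqref{bdisc} bounds the mass of $m$. On the rest of $\Gamma$ the mass is bounded because $m\ge0$ is bounded in $H^{-2}$. Finite measures embed in $H^{-5/4}(\Gamma)$, so elliptic regularity bounds $w$ in $H^{11/4}(\Gamma)$.
\end{proof}

\section{Construction of weak solutions with a corrected outflow}

In this section the outflow velocity is allowed to depend on the solution. Once the dissipation exceeds a level $E_0$, the data are moved towards $\bu_B^1$, for which an energy estimate is available.

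\begin{theorem}\label{notmain}
Assume \eqref{flux}. There are constants $E_1$ and $C_1$ such that for each $E_0\ge E_1$ there is $\kappa_0$ with the following property. Suppose that
$$\text{(A) $\Gamma$ is simply connected and $\kappa>0$,}\qquad\text{or}\qquad\text{(B) $\kappa\ge\kappa_0$.}$$
Then there are a number $E\ge0$ and a weak solution with data $(\rho_B,\bu_B^t)$, where $t=\min\{1,(E-E_0)^+\}$, such that
\begin{equation}\label{limenergy}
\|\nabla(\bu-\bU^t)\|_2\le E,\qquad\mu E^2\le C_1(1+E)+\int_\CC\TT:\nabla\bU^t .
\end{equation}
In case (B) one can take $|w|\le\frac14$.
\end{theorem}

\subsection{The approximate problem}

Let $R>0$, to be chosen below, and let $\delta\in(0,\frac12)$. Put
$$\mathcal A:=\{w\in H_0^2(\Gamma):\|\Delta w\|_2\le R,\ w\le1-\delta\}.$$
Fix a box $\DD=\omega\times(-L,1)$ with $L=L(R)>\sup_{\mathcal A}\|w\|_\infty$. Let $b:[0,\infty)\to[0,\rb)$ be the inverse of $\rho\mapsto\rho+p(\rho)$, and let $b=0$ on $(-\infty,0)$. Both $b$ and $p\circ b$ are nondecreasing and $1$-Lipschitz.

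The unknown is $(s,\bv,\tilde w)\in\mathcal X:=H^1(\DD)\times H_0^1(\DD)^3\times H_0^2(\Gamma)$. It determines
$$\rho:=b(s),\qquad p:=p(\rho),\qquad t:=\min\{1,(\|\nabla\bv\|_2-E_0)^+\},\qquad\bu:=\bv+\bU^t,$$
and the point $w\in\mathcal A$ nearest to $\tilde w$ in the norm $\|\Delta\cdot\|_2$. For $\alpha\in[0,1]$ we require $\bv\in H_0^1(\OO(w))$ and
\begin{align}
\delta\int_\DD(\nabla s\cdot\nabla\phi+s\phi)&=\alpha\Big[\int_\DD\rho\bu\cdot\nabla\phi-\int_{\Sigma_{out}}\rho\,\bu\cdot\bn\,\phi-\int_{\Sigma_{in}}\rho_B\bu\cdot\bn\,\phi\Big],\label{A1}\\
\int_\DD\mathbb S(\nabla\bv):\nabla\bphi&=\alpha\int_\DD\Big[p\divg\bphi-\mathbb S(\nabla\bU^t):\nabla\bphi-(\rho\bu\cdot\nabla\bu)\cdot\bphi+\tfrac12\rho\bu\cdot\nabla(\bv\cdot\bphi)\Big],\label{A2}\\
\kappa\Delta^2\tilde w&=\alpha(f-\Pi),\label{A3}
\end{align}
for all $\phi\in H^1(\DD)$ and $\bphi\in H_0^1(\OO(w))$. Here $f$ and $\Pi$ are computed from $(\rho,\bu,w)$. The approximate problem is the case $\alpha=1$.

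\subsection{Solving the approximate problem}

Let $\mathcal T:\mathcal X\to\mathcal X$ be the map obtained by evaluating $w$ and the right-hand sides (with $\alpha=1$) at a given point, and solving the three linear coercive problems. Then \eqref{A1}--\eqref{A3} say that $(s,\bv,\tilde w)=\alpha\mathcal T(s,\bv,\tilde w)$.

\medskip\noindent\textbf{Continuity and compactness.}
The right-hand sides of \eqref{A1} and \eqref{A2} are continuous compact maps from $\mathcal X$ to $H^1(\DD)'$ and $H^{-1}(\DD)$. This follows from Rellich's theorem, the bound $\rho\le\rb$, and the compact embedding $L^{3/2}\subset H^{-1}$. Since $\hat h\ge\delta$, the right-hand side of \eqref{A3} is continuous with values in $H^{-1}(\Gamma)$ and bounded on bounded sets. It is therefore compact with values in $H^{-2}(\Gamma)$.

It remains to consider the dependence on the domain. The set $\mathcal A$ is compact in $C(\overline\Gamma)$. For continuous $w\le1$, the space $H_0^1(\OO(w))$ consists of the functions in $H_0^1(\DD)$ that vanish below the graph of $w$; to see this, cut off near $\partial\DD$, translate upwards and mollify. So if $w_n\to w$ uniformly, weak limits of elements of $H_0^1(\OO(w_n))$ lie in $H_0^1(\OO(w))$. Also, each $\bphi\in C_c^\infty(\OO(w))$ is admissible for large $n$. If in addition the right-hand sides converge in $H^{-1}(\DD)$, the solutions of the Lam\'e problems converge weakly and their energies converge. Hence they converge strongly. Thus $\mathcal T$ is continuous and compact.

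\medskip\noindent\textbf{Bounds on the fixed points.}
Testing \eqref{A1} with $\min\{s,0\}$ shows that $s\ge0$. Let $\beta\in C^1[0,\rb)$ be convex and such that $\Phi:=\beta'\circ b$ is Lipschitz. Then $\rho\nabla\Phi(s)=\nabla\beta^*(\rho)$, and $\rho_B\beta'(\rho)-\beta^*(\rho)\le\beta(\rho_B)$ by convexity. Testing \eqref{A1} with $\Phi(s)$ therefore gives
\begin{equation}\label{entropy}
\delta\int_\DD\big(\Phi'(s)|\nabla s|^2+s\Phi(s)\big)+\alpha\int_\DD\beta^*(\rho)\divg\bu+\alpha\int_{\Sigma_{out}}\beta(\rho)\bu\cdot\bn\le\alpha\int_{\Sigma_{in}}\beta(\rho_B)|\bu\cdot\bn| .
\end{equation}
Choose
$$\beta(\rho)=\rho\int_{r_0}^\rho\frac{(p(r)-|\DD|^{-1/2})^+}{r^2}\,dr,\qquad\text{so that }\ \beta^*=(p-|\DD|^{-1/2})^+ .$$
Then $\Phi$ is Lipschitz, $s\Phi(s)\ge-C(R)$, and $-p(r_0)\le\beta(\rho)\le C\int_0^\rho p$. Moreover $\|p-\beta^*(\rho)\|_{L^2(\DD)}\le1$. For $\delta\le\delta_0(R)$ we obtain $\alpha\int p\divg\bu\le C(1+\|\nabla\bv\|_2)$.

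Next take $\bphi=\bv$ in \eqref{A2}. The convective terms add up to $-(\rho\bu\cdot\nabla\bU^t)\cdot\bv$, and so
\begin{equation}\label{energy}
\mu\|\nabla\bv\|_2^2\le C(1+\|\nabla\bv\|_2)-\alpha\int_\CC(\rho\bv\otimes\bv+p\mathbb I):\nabla\bU^t .
\end{equation}
Here $C$ is independent of $E_0$, $R$, $\kappa$, $\delta$ and $\alpha$. If $t=1$, the last term is at most $\frac\mu2\|\nabla\bv\|_2^2$ by the choice of $\bU^1$. Then $\|\nabla\bv\|_2\le E_1$ for a constant $E_1$ depending only on the data. For $E_0\ge E_1$ we thus have, whatever the value of $t$,
\begin{equation}\label{vbound}
\|\nabla\bv\|_2\le E_0+1 .
\end{equation}
Now \eqref{A1} bounds $s$ and \eqref{A3} bounds $\tilde w$, uniformly in $\alpha$. Schaefer's theorem yields a solution with $\alpha=1$.

The origin is interior to both convex constraints defining $\mathcal A$. The Lagrange multiplier rule for the projection therefore turns \eqref{A3} into
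\begin{equation}\label{KKT}
\kappa'\Delta^2w=f-\Pi-\sigma .
\end{equation}
Here $\sigma\ge0$ is a measure supported in $\{w=1-\delta\}$, and $\kappa'\ge\kappa$, with $\kappa'=\kappa$ if $\|\Delta w\|_2<R$.

\subsection{Uniform estimates and the choice of $R$}

In this subsection constants may depend on $E_0$. They do not depend on $R$, $\kappa$ or $\delta$ unless indicated. By \eqref{A2} and \eqref{vbound}, $\nabla p=\divg\mathbb G$ in $\OO(w)$ with $\|\mathbb G\|_2\le C$. In particular, $p-(p)_\CC$ and $s-(p)_\CC$ are bounded in $L^2(\CC)$.

To bound $(p)_\CC$, use $\phi=\zeta(x,z)\chi(y/\ell)$ in \eqref{A1}, with $\ell<\ell_0$. Here $\zeta\in C_c^\infty((0,1)^2)$ equals $1$ on $\Sigma_{in}$, $\chi\in C_c^\infty([0,1))$ equals $1$ near $0$, and both take values in $[0,1]$. We have
$$\int\nabla s\cdot\nabla\phi=-\int(s-(p)_\CC)\Delta\phi,\qquad\int s\phi\ge0,\qquad\int\bu\cdot\nabla\phi=-V_{in}-\int\phi\divg\bu .$$
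Hence
$$\int_\CC(\rho-\rb)\bu\cdot\nabla\phi\ge\rb V_{in}-M_{in}-C\ell^{1/2}-C(\ell)\delta .$$
Recall that $\rb V_{in}>M_{in}$. Fixing $\ell$ small and then taking $\delta$ small, we get $\|\rb-\rho\|_{L^2(\CC)}\ge c$. So $\rho\le\rb-c'$ on a subset of $\CC$ of measure at least $c'>0$. The pressure is bounded on that subset, and therefore
\begin{equation}\label{pcollar}
\|p\|_{L^2(\CC)}\le C .
\end{equation}

In case (A), $(\omega\setminus\overline\Gamma)\times(0,1)$ is a connected Lipschitz domain containing $\CC$. By \eqref{necas} and \eqref{pcollar}, $\|\Pi\|_{L^2(\omega\setminus\Gamma)}\le C$. By Lemma \ref{lem:load}, Proposition \ref{prop:plate} applies to \eqref{KKT} with $m=\Pi+\sigma$ and a constant $C_0$ independent of $R$. We take for $R$ the number which that proposition provides.

In case (B), take $R$ so small that $|w|\le\frac14$ on $\mathcal A$. Then $\sigma=0$, and \eqref{necas} on $\omega\times(\frac12,1)$ together with \eqref{pcollar} gives $\|\Pi\|_{L^2(\omega)}\le C$. Testing \eqref{KKT} with $w$ gives $\kappa\|\Delta w\|_2\le C$. We set $\kappa_0:=2C/R$.

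In both cases $\|\Delta w\|_2<R$, so $\kappa'=\kappa$, and the hypotheses of Proposition \ref{prop:plate} hold. Thus
\begin{equation}\label{wbound}
\|\Pi\|_{L^1(\omega)}+\sigma(\Gamma)+\|w\|_{H^{11/4}}\le C(\kappa).
\end{equation}

Finally, use \eqref{entropy} with $\Phi'=1/\max\{b,r_0\}$ and $\Phi(0)=\beta(0)=0$. Then $\Phi'\ge1/\rb$ and $0\le\beta(\rho)\le C(1+\int_0^\rho p)$. Also $\beta^*-p$ is bounded, because $(\beta^*\circ b)'=b\Phi'=1$ for large $s$. The integral $\int p\divg\bu=\int p\divg\bv+\int p\divg\bU^t$ is bounded, by \eqref{A2} and \eqref{pcollar}. Hence
\begin{equation}\label{sbound}
\delta\|s\|_{H^1(\DD)}^2\le C(R).
\end{equation}

\subsection{Limit $\delta\to0$}

We now display the index $\delta$, keeping $E_0$, $\kappa$ and $R$ fixed. Along a subsequence,
$$w_\delta\to w\ \text{ in }H^2(\Gamma)\cap C^1(\overline\Gamma),\qquad\bu_\delta\rightharpoonup\bu\ \text{ in }H^1(\DD),\qquad\rho_\delta\overset*\rightharpoonup\rho\ \text{ in }L^\infty(\DD),\qquad\|\nabla\bv_\delta\|_2\to E,$$
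and the traces of $\rho_\delta$ converge weakly$^*$ in $L^\infty(\Sigma_{out})$. Then $t_\delta\to t=\min\{1,(E-E_0)^+\}$, and $\bu=0$ outside $\OO(w)$.

Let $X\in\overline\omega$ with $h(X)>0$, and let $B$ be a small square around $X$. For small $\delta$, the columns $\OO(w_\delta)\cap(B\times\mathbb R)$ are star-shaped with respect to a fixed ball. By \eqref{necas} and the bound on $\Pi_\delta$ in \eqref{wbound}, $p_\delta$ is bounded in $L^2$ of these columns. So we may assume that $p_\delta\mathbf 1_{\OO(w_\delta)}$ converges weakly in $L^2(\DD\cap\{h>\varepsilon\})$, for every $\varepsilon>0$, to a function $\overline p\ge0$. Below, a bar over a product denotes its weak limit.

By \eqref{sbound} we can pass to the limit in \eqref{A1}. This gives item 3 of Definition \ref{def:weak}. It also shows that the weak$^*$ limit of the traces on $\Sigma_{out}$ is the function $\rho_\Sigma$ of Lemma \ref{lem:trace}. Furthermore, \eqref{A1} and \eqref{sbound} imply
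\begin{equation}\label{defect}
\Big|\int\rho_\delta\bu_\delta\cdot\nabla(\bv_\delta\cdot\bphi)\Big|+\Big|\int\rho_\delta\bu_\delta\cdot\nabla(\bu_\delta\cdot\bphi)\Big|\le C\delta^{1/2}\|\bphi\|_{W^{1,4}}\qquad\text{for }\bphi\in W_0^{1,4}(\DD).
\end{equation}
Thus \eqref{A2} yields $\divg(\mathbb S(\nabla\bu)-\overline p\,\mathbb I-\rho\bu\otimes\bu)=0$ in $\OO(w)$.

\medskip\noindent\textbf{Identification of the pressure.}
Let $F_\delta:=p_\delta-(2\mu+\lambda)\divg\bu_\delta$. On a ball compactly contained in $\OO(w)$, \eqref{A2} and \eqref{defect} show that $\Delta F_\delta$ is the divergence of a sequence which is precompact in $W^{-1,4/3}$; recall that $\rho_\delta\bu_\delta\cdot\nabla\bu_\delta$ is bounded in $L^{3/2}$. As $F_\delta$ is bounded in $L^2_{loc}$, it is precompact in $L^{4/3}_{loc}(\OO(w))$. Consequently
\begin{equation}\label{evf}
(2\mu+\lambda)\big(\overline{\rho\divg\bu}-\rho\divg\bu\big)=\overline{p\rho}-\overline p\rho\ge0\qquad\text{a.e. in }\OO(w),
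\end{equation}
where the sign comes from the monotonicity of $p$. The left-hand side belongs to $L^2(\DD)$ and vanishes outside $\OO(w)$.

Take $\beta(\rho)=(\rho+\varepsilon)\log(\rho+\varepsilon)$ in \eqref{entropy}, and subtract \eqref{renorm} with $\phi=1$. By \eqref{sbound} and the weak lower semicontinuity of the outlet integral,
$$\limsup_{\delta\to0}\int\beta^*(\rho_\delta)\divg\bu_\delta\le\int\beta^*(\rho)\divg\bu .$$
Since $\beta^*(\rho)=\rho+O(\varepsilon|\log\varepsilon|)$ uniformly, it follows that $\int\overline{\rho\divg\bu}\le\int\rho\divg\bu$. So both sides of \eqref{evf} vanish. Passing to the limit in $(p_\delta-p(r))(\rho_\delta-r)\ge0$, we get $(\overline p-p(r))(\rho-r)\ge0$ a.e., for all $r\in[0,\rb)$. As $0\le\overline p<\infty$ a.e., this forces $\rho<\rb$ and $\overline p=p(\rho)$ a.e. in $\OO(w)$.

\medskip\noindent\textbf{The plate equation.}
On $\{h>\varepsilon\}$ the functions $\nabla(\psi\theta_{w_\delta})$ are bounded and converge a.e., so the corresponding part of \eqref{deff} converges. By \eqref{ftail} and the strong $H^2$ convergence, the remaining part has upper limit at most $C(\varepsilon^{1/2}+\|\nabla^2w\|^{1/2}_{L^2(h\le3\varepsilon)})$. This tends to zero with $\varepsilon$, because $\nabla^2w=0$ a.e. on $\{h=0\}$. Hence $f_\delta\to f$ in $\mathcal D'(\Gamma)$.

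By \eqref{KKT} and \eqref{wbound}, $\Pi_\delta+\sigma_\delta$ converges to a finite nonnegative measure. On the open set $\{h>0\}$ this measure equals $\Pi\,dX$. Let $\sigma$ be its restriction to $\{h=0\}$. This gives item 5, and also $p(\rho)/h\in L^1$.

For a test pair as in item 4, the field $\bphi-\psi\theta_w\bb e_z$ lies in $H_0^1(\OO(w))$ and vanishes near the contact set. So item 4 follows from $\divg\TT=0$, \eqref{loadid} and item 5. Finally, we pass to the limit in \eqref{energy}. The limit of its last term differs from $\int\TT:\nabla\bU^t$ by at most $C(1+E)$, with $C$ depending only on the data. This gives \eqref{limenergy} and proves Theorem \ref{notmain}. \qed

\section{Existence and nonexistence: Proof of Theorem \ref{main}}

\noindent\textbf{Parts (i) and (ii).}
Combine \eqref{limenergy} with Proposition \ref{prop:power} for $\varepsilon=\mu/4$. This gives $\mu E^2\le C(1+E)+\frac\mu2E^2$. Hence $E\le E_2$, where $E_2$ depends on neither $E_0$ nor $\kappa$. Apply Theorem \ref{notmain} with $E_0:=\max\{E_1,E_2\}$. Then $t=0$, so the solution has the original boundary data.

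\medskip\noindent\textbf{Part (iii).}
Suppose a weak solution exists. By Lemma \ref{lem:trace}, $M_{in}\le\rb V_{out}$. It remains to exclude equality, in which case $\rho_\Sigma=\rb$ a.e. on $\Sigma_{out}$.

We use the notation $\xi,\tau,a,\bv$ from the proof of Proposition \ref{prop:power}, with $t=0$. For small $\ell$ we have $\int_{\{\tau<\ell\}}|\bv|^2\le C\ell^2$, and so $\int_{\{\tau<\ell\}}|\bu|\le C\ell$; constants may now depend on the solution. Fix a nonzero $\zeta\ge0$ in $C_c^\infty(\Sigma_{out})$, and let $\phi:=\zeta(\xi)(1-\tau/\ell)^+$. Identity \eqref{renorm} with $\beta=\rb-\rho$ gives
\begin{equation}\label{nec1}
\rb\int\phi\divg\bu=-\frac1\ell\int_{\{\tau<\ell\}}(\rb-\rho)\zeta u_2+O(\ell).
\end{equation}
On the support of $\zeta$ we have $a\ge c>0$ and $u_2=a+v_2\ge-v_2^2/(4a)$. Hence $\int\phi\divg\bu\le C\ell$.

Test the momentum equation with $-\chi(\tau)\ell^{-1}\big(\int_0^\tau\phi\,d\tau'\big)\bb e_y$, where $\chi\in C_c^\infty([0,\ell_0))$ is fixed and equals $1$ near $0$. The gradient of this field is $\ell^{-1}\phi\,\bb e_y\otimes\bb e_y+O(1)$, so $|\int\phi\TT_{22}|\le C\ell$. Now
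$$p(\rho)\le-\TT_{22}+(2\mu+\lambda)\divg\bu-2\mu(\partial_xu_1+\partial_zu_3),$$
and $\int\phi(\partial_xu_1+\partial_zu_3)=O(\ell)$ after an integration by parts. Therefore $\ell^{-1}\int\phi\,p(\rho)\le C$.

On the other hand, the left-hand side of \eqref{nec1} is $O(\ell^{1/2})$, and so is $\ell^{-1}\int_{\{\tau<\ell\}}|\bv|$. It follows that $\ell^{-1}\int\phi(\rb-\rho)\to0$ as $\ell\to0$, while $\ell^{-1}\int\phi$ is a positive constant. Since $p(\rho)\to\infty$ as $\rho\to\rb$, we get $\ell^{-1}\int\phi\,p(\rho)\to\infty$. This is a contradiction. \qed

\section{Contact for soft plates: Proof of Theorem \ref{contact}}

Suppose that contact-free solutions exist along a sequence $\varepsilon\to0$. We omit the index; constants are uniform along the sequence. Write $p=p(\rho)$, $p_*:=p(r_*)$ and $E:=\|\nabla\bu\|_2$. We shall prove that
\begin{equation}\label{goal}
f\to0\ \text{ in }H^{-1}(\Gamma),\qquad\Pi\to p_*\ \text{ in }L^1(\omega).
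\end{equation}
Then $w\to-p_*w_1/\kappa$ uniformly. The maximum of the limit exceeds $1$, which is the desired contradiction.

\medskip\noindent\textbf{Global bounds.}
Since $V_{in}=V_{out}$, the solenoidal field $\bU^1$ extends $\bu_B$. As $p\in L^2(\OO(w))$, we may test the momentum equation with $\bv=\bu-\varepsilon\bU^1$. Identity \eqref{renorm} with $\beta=H_{r_*}$ and $\phi=1$ gives $\int p\divg\bv=\int(p-p_*)\divg\bu\le0$. Also $\int\rho\bu\cdot\nabla|\bv|^2=0$. Thus $\mu\|\nabla\bv\|_2^2\le C\varepsilon\|\nabla\bv\|_2(1+\|\nabla\bv\|_2)$, and so $E\le C\varepsilon\le1$.

By \eqref{necas}, $p-(p)_\CC\to0$ in $L^2((\omega\setminus\overline\Gamma)\times(0,1))$. The inverse of the pressure law is uniformly continuous. So, along a subsequence, $\rho$ tends in measure on $\CC$ to a constant $r_\infty\in[0,\rb]$, and $\bu/\varepsilon\rightharpoonup\hat\bu$ in $H^1(\CC)$. The continuity equation with $\phi=(1-y/\ell)^+$ gives $r_\infty\ell^{-1}\int_{\{y<\ell\}}\hat u_2=r_*V_{in}$. Letting $\ell\to0$, we find $r_\infty=r_*$. Hence $p\to p_*$ in $L^2((\omega\setminus\overline\Gamma)\times(0,1))$.

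Lemma \ref{lem:load} and Proposition \ref{prop:plate} now bound $w$ in $H^{11/4}(\Gamma)$, and hence in $C^{1,1/2}(\mathbb R^2)$. The first half of \eqref{goal} follows from \eqref{fest}. Since $h\ge0$, Taylor's formula gives $|\nabla h|\le Ch^{1/3}$. Thus $h^{2/3}$ is uniformly Lipschitz.

\medskip\noindent\textbf{A local energy inequality.}
Since $p(s)/s^2$ is nondecreasing, so is $(p(s)-p(r))/s^2$. Hence $H_r(\rho)\le|p(\rho)-p(r)|$ for $\rho>r$; for $\rho\le r$ this follows from \eqref{Hbounds}. Let $\eta=\eta(X)\ge0$ be Lipschitz with compact support in $\omega$. Test the momentum equation with $\eta\bu$, write $\divg\mathbb S=\mu\Delta\bu+(\mu+\lambda)\nabla\divg\bu$, and use \eqref{renorm} with $\beta=H_r$. For every constant $k=p(r)>0$ we obtain
\begin{equation}\label{cacc}
\int\eta|\nabla\bu|^2\le C\int\big(|p-k|+|\nabla\bu|+|\bu|^2\big)|\bu||\nabla\eta| ,
\end{equation}
with $C$ independent of $k$.

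\medskip\noindent\textbf{Cells.}
Fix a small $c>0$. Let $Q_i$ be the maximal dyadic squares in $\omega$ whose side is at most $c\,h_i$, where $h_i:=\min_{\overline{Q_i}}h$. There are finitely many, and the sides of touching squares differ by a factor of at most $2$. The sets $B_i:=\frac98Q_i\cap\omega$ have bounded overlap. If two of them meet, we call them neighbours; they then share a fixed fraction of their area. Let $(\eta_i)$ be a subordinate partition of unity with $|\nabla\eta_i|\le C/h_i$. Put
$$\ZZ_i:=\OO(w)\cap(B_i\times\mathbb R),\qquad p_i:=(p)_{\ZZ_i},\qquad e_i:=\int_{\ZZ_i}|\nabla\bu|^2,\qquad o_i:=(e_i/h_i^3)^{1/2},\qquad P:=1+\max_ip_i .$$
Each $\ZZ_i$ is star-shaped with respect to a ball of radius comparable to $h_i$, and $\bu$ vanishes on the lid. Hence
\begin{equation}\label{cell}
h_i^{-1}\|\bu\|_{L^2(\ZZ_i)}+\|\bu\|^2_{L^4(\ZZ_i)}+\|p-p_i\|_{L^2(\ZZ_i)}\le Ce_i^{1/2},
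\end{equation}
and $|p_i-p_j|\le C_2(o_i+o_j)$ for neighbours. So the intervals $I_i:=[p_i-C_2o_i,\,p_i+C_2o_i]$ of neighbours intersect. The cells touching $\partial\omega$ have a fixed size and lie in $\CC$. Their intervals therefore shrink to $p_*$ as $\varepsilon\to0$.

\medskip\noindent\textbf{Decay in thin cells.}
We claim that, for some $\gamma>0$,
\begin{equation}\label{holder}
o_i\le CPh_i^\gamma .
\end{equation}
Since $E\le1$, only small $h_i$ need be considered. Let $B(T)$ be the disc of radius $T$ concentric with $Q_i$, and let $e(T)$ be the integral of $|\nabla\bu|^2$ above it. We consider $h_i\le T\le4^{12}h_i^{3/4}$. Because $h^{2/3}$ is Lipschitz, $h$ is comparable to $h_i$ on $B(4T)\subset\omega$. We use \eqref{cacc} with $\eta=\zeta^2$, where $\zeta$ is a standard cut-off equal to $1$ on $B(2T)$ and supported in $B(3T)$.

Let $\mathscr R$ be the fluid region above $B(3T)\setminus B(2T)$. Put $e':=e(4T)-e(T)$ and $\tilde p:=\sum p_j\eta_j$. By \eqref{cell}, the functions
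$$p-\tilde p,\qquad h_i\nabla\tilde p,\qquad\nabla\bu,\qquad|\bu|^2,\qquad\bu/h_i$$
all have norm at most $C\sqrt{e'}$ in $L^2(\mathscr R)$. Poincar\'e's inequality for $\tilde p$ on the annulus provides $k>0$ with $\|p-k\|_{L^2(\mathscr R)}\le C(T/h_i)\sqrt{e'}$ (or $k=0$, which is allowed in \eqref{cacc} by continuity). So \eqref{cacc} gives $e(T)\le Ce'$, that is, $e(T)\le\frac C{C+1}e(4T)$. By iteration,
$$e_i\le e(h_i)\le Ch_i^{2\gamma}e(h_i^{3/4})\qquad\text{for some }\gamma>0.$$

Next use \eqref{cacc} with $k=1$, together with $|\tilde p-1|\le P$ and $\|\zeta\bu\|_2\le Ch_i\|\zeta\partial_z\bu\|_2$. This gives
$$\|\zeta\nabla\bu\|_2^2\le CPh_i^{3/2}\|\zeta\nabla\bu\|_2+C\frac{h_i}Te(4T),\qquad\text{hence}\qquad e(T)\le CP^2h_i^3+C\frac{h_i}Te(4T).$$
Twelve iterations starting from $T=h_i^{3/4}$ yield $e(h_i^{3/4})\le CP^2h_i^3$. This proves \eqref{holder}. A suitable geometric mean of \eqref{holder} and the identity $o_i=e_i^{1/2}h_i^{-3/2}$ eliminates $h_i$:
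\begin{equation}\label{holder2}
o_i\le CPe_i^{\gamma'},\qquad\gamma':=\gamma/(2\gamma+3).
\end{equation}

\medskip\noindent\textbf{Maximum principle.}
Let $k_0$ be the largest value of $\max I_i$ over the cells touching $\partial\omega$, so that $k_0\to p_*$. For $k\ge k_0$ put
$$N(k):=\{i:\max I_i>k\},\qquad D(k):=\sum_{i\in N(k)}e_i,\qquad l(k):=\max_{i\in N(k)}|I_i|,$$
with $l(k)=0$ if $N(k)$ is empty. By \eqref{holder2}, $l(k)\le CPD(k)^{\gamma'}$.

Apply \eqref{cacc} with $\eta=\sum_{i\in N(k)}\eta_i$. If $i\in N(k+l(k))$, then $\min I_i>k$. All neighbours of $i$ then belong to $N(k)$, so $\eta=1$ on $B_i$. A point where $\nabla\eta\ne0$ lies in $B_i\cap B_j$ for some $i\in N(k)$ and $j\notin N(k)$. For such $i$ we have $k\in I_i$. Hence $i\notin N(k+l(k))$ and $\|p-k\|_{L^2(\ZZ_i)}\le Ce_i^{1/2}$. By \eqref{cacc} and \eqref{cell},
$$D(k+l(k))\le C\big(D(k)-D(k+l(k))\big),\qquad\text{so}\qquad D(k+l(k))\le\vartheta D(k)$$
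with a fixed $\vartheta<1$. The levels $k_{j+1}:=k_j+l(k_j)$ therefore increase to a limit
$$k_\infty\le k_0+CPE^{2\gamma'},\qquad\text{with }D(k_\infty)=0.$$
If $i\in N(k_\infty)$, then $I_i$ is a single point, so all neighbours of $i$ belong to $N(k_\infty)$. By connectedness this would include the cells touching $\partial\omega$, which is impossible. Hence $\max I_i\le k_0+CPE^{2\gamma'}$ for all $i$.

Since $E\to0$, this shows first that $P$ is bounded, and then that $\max_i\max I_i\le p_*+o(1)$. The same iteration with the sets $\{i:\min I_i<k\}$ and decreasing levels gives $\min_i\min I_i\ge p_*-o(1)$. The levels remain positive, because their total decrease is $o(1)$. Finally, by \eqref{cell} and $\sum h_i^2\le C$,
$$\int_\omega|\Pi-p_*|\le C\sum_ih_i^{-1}\|p-p_*\|_{L^1(\ZZ_i)}\le C\sum_ih_i^2\big(o_i+|p_i-p_*|\big)\to0 .$$
This proves \eqref{goal} and the theorem. \qed

\end{document}
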